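# RIP implies Johnson–Lindenstrauss: a proof by polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krahmer and Ward proved that a matrix with the restricted isometry property becomes a Johnson–Lindenstrauss embedding when its column signs are randomized. We give a short, self-contained proof with better constants. The $q$-th moment of the distortion of a vector $x$ is a polynomial of degree $q$ in $x_1^2,\dots,x_N^2$. By polarization, such a polynomial is controlled by its values on $q$-sparse vectors, where the restricted isometry property bounds it. The only probabilistic tools are Markov's inequality and the union bound. Iterating the argument also proves the theorem of Bamberger, Krahmer and Ward for Kronecker-structured signs.

## 1. Introduction

A vector is *$k$-sparse* if it has at most $k$ nonzero entries. For $\Phi\in\mathbb R^{m\times N}$, define the quadratic form
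$$
\Delta(z)=\|\Phi z\|_2^2-\|z\|_2^2 .
$$
The matrix $\Phi$ has the *$(k,\delta)$-restricted isometry property* (RIP) if $|\Delta(z)|\le\delta\|z\|_2^2$ for every $k$-sparse $z$. Unless stated otherwise, $\xi$ is uniform on $\{-1,1\}^N$. We write $D_\xi$ for the diagonal matrix with diagonal $\xi$, and $[n]=\{1,\dots,n\}$. Logarithms are natural.

### Previous results

Improving a result of Ailon and Liberty [1] for partial Fourier and Hadamard matrices, Krahmer and Ward proved the following.

**Theorem (Krahmer–Ward [7, Theorem 3.1]).** *Let $\eta>0$, let $\varepsilon\in(0,1)$, and let $E\subset\mathbb R^N$ have $p$ elements. Suppose that $\Phi$ has the $(k,\delta)$-RIP with $k\ge 40\log(4p/\eta)$ and $\delta\le\varepsilon/4$. Then, with probability exceeding $1-\eta$,*
$$
(1-\varepsilon)\|x\|_2^2\le\|\Phi D_\xi x\|_2^2\le(1+\varepsilon)\|x\|_2^2\qquad\text{for all }x\in E. \tag{1}
$$

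Their proof has four stages.

1. Sort the entries of $x$, cut them into blocks of size $k/2$, and split $\|\Phi D_\xi x\|_2^2$ into three terms.
2. Use the RIP on pairs of blocks to estimate a Euclidean norm, an operator norm and a Frobenius norm.
3. Bound the three terms by the RIP, Hoeffding's inequality and the Hanson–Wright inequality, respectively. The last is quoted in a form with explicit constants.
4. Balance the three errors and take a union bound.

The textbook proof of Foucart and Rauhut [3, Section 9.5] follows the same plan, with $32$ in place of $40$. The extensions to Kronecker-structured signs by Jin, Kolda and Ward [5] and by Bamberger, Krahmer and Ward [2] build on it. Every earlier proof that I know of separates the large entries of $x$ from the small ones and applies a concentration inequality for Rademacher chaos.

### What is new

The contribution is a proof with no sorting, no blocks, no matrix norm estimates, no decoupling, and no appeal to the Hoeffding, Khintchine or Hanson–Wright inequalities. It gives the following two statements.

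**Theorem 1.** *Let $q\ge2$ be an even integer, and let $\Phi$ have the $(q,\delta)$-RIP. Then for every $x\in\mathbb R^N$,*
$$
\mathbb E\big[\Delta(D_\xi x)^q\big]\le\big((1+e)\,\delta\,\|x\|_2^2\big)^q .
$$

**Theorem 2.** *The Krahmer–Ward theorem holds with the condition $k\ge40\log(4p/\eta)$ weakened to $k\ge14\log(2p/\eta)$, and with everything else unchanged.*

Section 2 contains the complete proofs and uses no outside result. Section 3 applies the same argument to Kronecker-structured signs.

With an unspecified constant, moment bounds like Theorem 1 follow from the earlier methods; see [2]. The ingredients of the present proof are also classical. Formula (2) below is the polarization formula of Mazur and Orlicz [8]. Janson [4] studies polarization restricted to positive vectors, and our lemma is an elementary estimate of that type. Viewing the moments of a Rademacher chaos as functions of the squared weights is standard; see for example [9]. To my knowledge, the new point is that these two facts reduce the theorem directly to the definition of the RIP.

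## 2. The proof

We write $w\ge0$ if all entries of $w$ are nonnegative.

**Lemma.** *Let $F$ be a homogeneous polynomial of degree $q\ge1$ on $\mathbb R^n$. If $|F(w)|\le B\|w\|_1^q$ for all $q$-sparse $w\ge0$, then $|F(w)|\le(1+e)^qB\|w\|_1^q$ for all $w\ge0$.*

*Proof.* Write $F(w)=L(w,\dots,w)$, where $L$ is a symmetric $q$-linear form. For any vectors $v_1,\dots,v_q$,
$$
q!\,L(v_1,\dots,v_q)=\sum_{S\subseteq[q]}(-1)^{q-|S|}\,F\Big(\sum_{l\in S}v_l\Big). \tag{2}
$$
Indeed, on expanding the right side, the term $L(v_{l_1},\dots,v_{l_q})$ receives the coefficient $\sum_{S\supseteq\{l_1,\dots,l_q\}}(-1)^{q-|S|}$. This is $1$ if $(l_1,\dots,l_q)$ is a permutation of $[q]$, and $0$ otherwise.

Apply (2) to standard basis vectors $u_{i_1},\dots,u_{i_q}$, with repetitions allowed. Each sum $\sum_{l\in S}u_{i_l}$ is nonnegative and $q$-sparse, and has $\ell_1$-norm $|S|$. Since $j^q/q!\le e^j$,
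$$
|L(u_{i_1},\dots,u_{i_q})|\le B\sum_{j=0}^q\binom qj\frac{j^q}{q!}\le B\sum_{j=0}^q\binom qj e^j=(1+e)^qB .
$$
Hence, for every $w\ge0$,
$$
|F(w)|\le\sum_{i_1,\dots,i_q}|L(u_{i_1},\dots,u_{i_q})|\,w_{i_1}\cdots w_{i_q}\le(1+e)^qB\,\|w\|_1^q. \qquad\blacksquare
$$

**Proof of Theorem 1.** The function $x\mapsto\mathbb E[\Delta(D_\xi x)^q]$ is a homogeneous polynomial of degree $2q$. It is even in each $x_i$, because changing the sign of $\xi_i$ preserves the law of $\xi$. Thus each $x_i$ occurs only to even powers, and
$$
\mathbb E\big[\Delta(D_\xi x)^q\big]=F(x_1^2,\dots,x_N^2)
$$
for a homogeneous polynomial $F$ of degree $q$.

Let $w\ge0$ be $q$-sparse, and put $y=(\sqrt{w_1},\dots,\sqrt{w_N})$. For every $\xi$, the vector $D_\xi y$ is $q$-sparse, so the RIP gives $|\Delta(D_\xi y)|\le\delta\|w\|_1$. Therefore $|F(w)|\le\delta^q\|w\|_1^q$. Apply the Lemma with $B=\delta^q$, and evaluate at $(x_1^2,\dots,x_N^2)$. $\blacksquare$

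**Proof of Theorem 2.** We may assume $p\ge1$ and $\eta\le1$, so that $k\ge2$. Let $q$ be the largest even integer with $q\le k$. By Markov's inequality, Theorem 1 and $\delta\le\varepsilon/4$, every $x\ne0$ satisfies
$$
\mathbb P\big(|\Delta(D_\xi x)|>\varepsilon\|x\|_2^2\big)\le\Big(\frac{1+e}{4}\Big)^q\le e^{-q/14}<2e^{-k/14}\le\frac\eta p .
$$
Here we used $(1+e)/4<0.93<e^{-1/14}$ and $q>k-2$. Since $\Delta(D_\xi x)=\|\Phi D_\xi x\|_2^2-\|x\|_2^2$, a union bound over the nonzero $x\in E$ shows that (1) fails with probability less than $\eta$. $\blacksquare$

This completes the proof of the Krahmer–Ward theorem.

## 3. Kronecker-structured signs

In this section $N=n_1\cdots n_d$, and coordinates are indexed by $[n_1]\times\dots\times[n_d]$. The sign vector is $\xi=\xi^{(1)}\otimes\dots\otimes\xi^{(d)}$, where the $\xi^{(r)}$ are independent and uniform on $\{-1,1\}^{n_r}$.

The main theorem of Bamberger, Krahmer and Ward [2] is as follows. Let $\varepsilon,\eta\in(0,1)$, and let $\Phi$ have the $(2s^d,\delta)$-RIP with $s\ge\log(1/\eta)+2$ and $\delta\le C(d)\varepsilon$, where $C(d)>0$ is a suitable constant depending only on $d$. Then every unit vector $x$ satisfies
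$$
\mathbb P\big(|\Delta(D_\xi x)|>\varepsilon\big)\le\eta. \tag{3}
$$
Their proof splits $x$ into $2^d$ pieces and uses higher-order decoupling and Latała's moment bounds for Gaussian chaos. We obtain the result by applying the Lemma once for each factor.

**Theorem 3.** *Let $q\ge2$ be an even integer, and let $\Phi$ have the $(q^d,\delta)$-RIP. Then for every $x\in\mathbb R^N$,*
$$
\mathbb E\big[\Delta(D_\xi x)^q\big]\le\big((1+e)^d\,\delta\,\|x\|_2^2\big)^q .
$$
*Consequently, the theorem of* [2] *holds with $C(d)=e^{-1}(1+e)^{-d}$.*

*Proof.* Put $M(x)=\mathbb E[\Delta(D_\xi x)^q]\ge0$. For $0\le r\le d$, let $V_r$ be the set of vectors supported in some box $I_1\times\dots\times I_d$ with $|I_j|\le q$ for all $j>r$. We prove by induction on $r$ that
$$
M(x)\le B_r\|x\|_2^{2q}\quad\text{for all }x\in V_r,\qquad\text{where } B_r=\big((1+e)^r\delta\big)^q .
$$
Since $V_d=\mathbb R^N$, the case $r=d$ is the moment bound. Vectors in $V_0$ are $q^d$-sparse, so the case $r=0$ follows from the RIP.

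Let $r\ge1$ and let $x\in V_r$ be nonzero. Split $x$ into slices according to the value of the $r$-th index, and normalize the nonzero slices. This gives $x=\sum_{i=1}^n a_iy_i$, where the $y_i$ are unit vectors with disjoint supports.

The polynomial $t\mapsto M(\sum_i t_iy_i)$ is homogeneous of degree $2q$. It is even in each $t_i$, because changing the sign of $t_i$ has the same effect as changing the sign of one entry of $\xi^{(r)}$. So it equals $F(t_1^2,\dots,t_n^2)$ with $F$ homogeneous of degree $q$.

If $t$ is $q$-sparse, then $\sum_i t_iy_i$ lies in $V_{r-1}$ and has norm $\|t\|_2$. By the induction hypothesis, the Lemma applies to $F$ with $B=B_{r-1}$. It gives
$$
M(x)=F(a_1^2,\dots,a_n^2)\le(1+e)^qB_{r-1}\|a\|_2^{2q}=B_r\|x\|_2^{2q},
$$
which completes the induction.

To obtain (3), let $q$ be the smallest even integer with $q\ge\log(1/\eta)$. Then $2\le q\le s$, so $\Phi$ has the $(q^d,\delta)$-RIP. By Markov's inequality, the probability in (3) is at most $((1+e)^d\delta/\varepsilon)^q\le e^{-q}\le\eta$. $\blacksquare$

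## 4. Remarks

**Limited independence.** The quantity $\Delta(D_\xi x)^q$ is a polynomial of degree at most $2q$ in $\xi$. Its expectation is therefore unchanged if the uniform signs are only $2q$-wise independent. Hence $2k$-wise independence suffices in Theorem 2. This is a familiar benefit of moment proofs; compare [6].

**Complex scalars.** Theorems 1 and 2 also hold for complex $\Phi$ and $x$, with the RIP assumed for complex sparse vectors. For a fixed $x$, absorb the phases of its entries into the columns of $\Phi$. This preserves the RIP and makes $x$ real. The restriction of $\Delta$ to $\mathbb R^N$ is a real quadratic form, so the proof applies unchanged.

**The factor 4.** The hypothesis $\delta\le\varepsilon/4$ suffices because $1+e<4$. At the cost of a different constant in the condition on $k$, our proof allows any factor larger than $1+e$ in place of $4$. The block argument of [7] can be retuned to allow any factor larger than $1$. That refinement is not part of their stated theorem, and we do not pursue it.
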